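\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{On atomic models over a set of indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laskowski and Shelah found a countable theory with a definable set $V$ of indiscernibles such that the principal types are dense over each $A\subseteq V$, although an atomic model over $A$ exists just when $|A|\le\aleph_1$. We prove their theorem using an explicit structure, defined by one parity condition, in place of their generic structure. No amalgamation argument is needed.
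\end{abstract}

For a complete theory $T$ to have an atomic model, it is necessary that the principal types be dense in every $S_n(T)$. By a theorem of Knight \cite[Theorem 1.3]{Kn}, Kueker \cite[page 168]{Kue} and Shelah \cite[IV 5.5]{Sh}, this is also sufficient when the language has size at most $\aleph_1$. Laskowski and Shelah \cite{LS} showed that the bound is sharp, even for theories $T(A)=\Th(M,a)_{a\in A}$ with $T$ countable and $A$ fully indiscernible. Their example is the generic structure of an amalgamation class, given by eight axioms, whose members carry a closure operator with no independent triple. Related examples, also built by amalgamation, appear in \cite{Hj,BFKL,BKL}.

Here we derive their theorem (Theorem~\ref{basic}) from a structure that can be written down in a few lines, together with all the automorphisms we need. Assign to each pair of natural numbers the finite set of numbers below both. Among any three numbers, one then lies in the set assigned to the other two. No assignment of finite sets can do this on $\aleph_2$ points. To make the numbers indiscernible we hide their order by attaching finite graphs to them. The graphs perturb the assignment but preserve a parity.

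The plan of mapping a set $U$ onto the indiscernibles and forbidding independent triples is taken from \cite{LS}. Finitely supported $\mathbb Z/2$-valued functions tied by a parity relation were used by Hart and Shelah \cite{HS} to make categoricity fail. The counting arguments are due to Kuratowski \cite{Kur} and Sierpi\'nski \cite{Si}, and we include their proofs. For Theorem~\ref{basic} we quote only the Knight--Kueker--Shelah theorem, which supplies the atomic model when $|A|\le\aleph_1$, as it does in \cite{LS}.

Afterwards we use the same construction to recover the two further theorems of \cite{LS}: a single complete type can witness the failure (Theorem~\ref{strong}), and every $\aleph_k$ with $1\le k<\omega$ can be the largest size of an atomic model (Theorem~\ref{general}).

\medskip

We begin with the structure. A \emph{graph} on a set $X$ is a \emph{finite} set $g$ of two-element subsets of $X$, and its vertices are the elements of $\bigcup g$. We write $g+h$ for symmetric difference and $[S]\in\{0,1\}$ for the truth value of a statement $S$, and we put $g(yz)=[\{y,z\}\in g]$. Indiscernible always means indiscernible as a set.

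Let $V=\omega$, and let $U$ be the set of pairs $(x,g)$ with $x\in\omega$ and $g$ a graph on $\omega$. Let $p(x,g)=x$, and let $p$ be the identity on $V$. For $u=(x,g)$, $v=(y,h)$ and $z\in V$, let $R(u,v,z)$ hold if and only if $x,y,z$ are distinct and
\[
[z=\min\{x,y,z\}]+g(yz)+h(xz)\tag{$*$}
\]
is odd. Let $\B_0$ be the structure $(U\sqcup V;U,V,p,R)$, and write $F(u,v)$ for $\{z:R(u,v,z)\}$. Then:
\begin{enumerate}
\item each $F(u,v)$ is finite;
\item if $u,v,w\in U$ have distinct images $x,y,z$ under $p$, then $z\in F(u,v)$ or $y\in F(u,w)$ or $x\in F(v,w)$.
\end{enumerate}
For (i), all three terms of $(*)$ vanish when $z$ is large. For (ii), add the three instances of $(*)$. Each graph term occurs twice, and exactly one of $x,y,z$ is least, so the total is odd.

For $m\in\omega$, let $\tau_m$ be the transposition of $m$ and $m+1$, acting also on graphs. Extend it from $V$ to $\B_0$ by
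\[
\sigma_m(x,g)=
\begin{cases}
(\tau_m x,\ \tau_m g)&\text{if }x\le m+1,\\
(x,\ \tau_m g+\{\{m,m+1\}\})&\text{if }x>m+1.
\end{cases}
\]
This is an involution commuting with $p$. To see that it preserves $R$, apply it to $u,v,z$ and compare the terms of $(*)$ before and after. The second term changes exactly when $\{y,z\}=\{m,m+1\}$ and $x>m+1$. The third changes exactly when $\{x,z\}=\{m,m+1\}$ and $y>m+1$. As $\tau_m$ reverses the order of no pair but $\{m,m+1\}$, the first term changes in exactly these two cases, which exclude each other. So $\sigma_m$ is an automorphism. Note that each element of $\B_0$ is fixed by $\sigma_m$ for all large $m$.

Let $G$ be the group generated by the $\sigma_m$. The permutations it induces on $V$ are exactly those of finite support. Expand $\B_0$ to $\B$ by adding a predicate for each orbit of $G$ on finite tuples, and let $T=\Th(\B)$. The language is countable and $G$ acts by automorphisms of $\B$. We have two more facts:
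\begin{enumerate}
\setcounter{enumi}{2}
\item $V$ is indiscernible in $\B$;
\item each tuple $\bar c$ from $\B$ satisfies a formula over $V$ all of whose solutions are images of $\bar c$ under elements of $G$ fixing $V$ pointwise. In particular, $\B$ is atomic over $V$.
\end{enumerate}
Fact (iii) is immediate from the action of $G$ on $V$. For (iv), choose $n$ so that $\sigma_m$ fixes $\bar c$ for all $m\ge n$, and let $\phi$ name the orbit of $(\bar c,0,\dots,n-1)$. Any solution of $\phi(\bar x,0,\dots,n-1)$ is $\gamma\bar c$ for some $\gamma\in G$ fixing $0,\dots,n-1$. On $V$, this $\gamma$ is a product of transpositions $\tau_m$ with $m\ge n$. If $\delta$ is the corresponding product of the $\sigma_m$, then $\gamma\delta^{-1}$ fixes $V$ pointwise and sends $\bar c$ to $\gamma\bar c$.

The first two lemmas pass from $\B$ to other models. In both, $\M$ is a countable structure that is atomic over an infinite indiscernible set $P^{\M}$, where $P$ is a unary predicate. Further, $\C\equiv\M$ and $A\subseteq P^{\C}$.

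\begin{lemma}\label{dense}
The set $A$ is indiscernible, and the principal types are dense over $A$.
\end{lemma}

\begin{proof}
The indiscernibility of $P$ is part of $\Th(\M)$. Hence every injection of $A$ into $P^{\C}$ or $P^{\M}$ is elementary. If $A$ is countable, we may therefore assume that $\C=\M$ and that $A$ is either finite or all of $P^{\M}$. In both cases the type over $A$ of a tuple from $P^{\M}$ is isolated by $P$, equalities and inequalities. By transitivity $\M$ is atomic over $A$, which gives density.

If $A$ is uncountable and $\theta$ is a consistent formula over $A$, take a countably infinite $A_0\subseteq A$ containing its parameters. Some $\phi(\bar x,\bar a)$ implies $\theta$ and isolates a type over $A_0$. Any finitely many elements of $A$ can be moved into $A_0$ by an injection fixing $\bar a$, so $\phi(\bar x,\bar a)$ isolates a type over $A$.
\end{proof}

\begin{lemma}\label{realized}
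If $\C$ is atomic over $A$, then each type over $\emptyset$ realized in $\C$ is realized in $\M$.
\end{lemma}

\begin{proof}
Let $\phi(\bar x,\bar a)$ isolate $\tp(\bar c/A)$, and let $\bar b$ from $P^{\M}$ have the same type as $\bar a$. Then $\phi(\bar x,\bar b)$ has a solution in $\M$ and implies every formula of $\tp(\bar c)$.
\end{proof}

The remaining ingredient is a form of Kuratowski's free set theorem.

\begin{lemma}\label{free}
Let $|Z|\ge\aleph_2$ and let $X\subseteq Z$ be countable. For $x,y\in Z$, let $H(x,y)$ be a countable set that does not contain all of $X$. Then there are distinct $x,y,z\in Z$ with $z\notin H(x,y)$, $y\notin H(x,z)$ and $x\notin H(y,z)$.
\end{lemma}

\begin{proof}
Fix $Y$ of size $\aleph_1$ with $X\subseteq Y\subseteq Z$. Choose $z\in Z\setminus Y$ outside all $H(a,b)$ with $a,b\in Y$. Next choose $y\in Y\setminus X$ outside all $H(a,z)$ with $a\in X$. Finally choose $x\in X\setminus H(y,z)$.
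\end{proof}

\begin{theorem}\label{basic}
Suppose $\C\models T$ and $A\subseteq V^{\C}$. The set $A$ is indiscernible and the principal types of $T(A)$ are dense. Moreover, $T(A)$ has an atomic model exactly when $|A|\le\aleph_1$.
\end{theorem}

\begin{proof}
By (iii) and (iv), Lemmas~\ref{dense} and~\ref{realized} apply to $\B$ and $V$. The first gives indiscernibility and density. For $|A|\le\aleph_1$, the Knight--Kueker--Shelah theorem then gives an atomic model.

Suppose $|A|\ge\aleph_2$ and $\D$ is an atomic model of $T(A)$. By Lemma~\ref{realized} and (i), every $F(u,v)$ is finite in $\D$. For each $x\in V^{\D}$ choose $u_x\in U^{\D}$ with $p(u_x)=x$. Apply Lemma~\ref{free} to $Z=V^{\D}$, any countably infinite $X\subseteq Z$, and $H(x,y)=F(u_x,u_y)$. The resulting triple violates (ii), which is a sentence of $T$.
\end{proof}

By compactness, $A$ can have any size $\lambda\ge\aleph_2$. Then $T(A)$ is a complete theory of size $\lambda$ with dense principal types and no atomic model. This finishes the proof of the main theorem.

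\medskip

We turn to witnessing the failure by one complete type. Expand $\B$ to $\B'$ by adding predicates $V'$ and $W$ for the even and the odd elements of $V$, a constant $c_w$ for each $w\in W$, and the relation
\[
E\bigl((x,g),(x',h),y,z\bigr)\iff x=x'\text{ and }\{y,z\}\in g+h.
\]
Let $T'=\Th(\B')$. Every $\sigma_m$ preserves $E$. So an element of $G$ that maps $W$ onto itself preserves all of $\B'$ apart from the constants it moves. It follows that $V'$ is indiscernible. It also follows, by (iv), that $\B'$ is atomic over $V$, and hence over $V'$, since the elements of $W$ are named.

By lifting transpositions of $W$, we see that a formula $\theta(x)$ has the same truth value at all elements of $W$ whose names do not occur in it. For each $\theta$ this is expressed by a sentence of $T'$. Therefore
\[
q(x)=\{W(x)\}\cup\{x\ne c_w:w\in W\}
\]
determines a complete type. It is non-principal, as $\B'$ omits it.

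\begin{theorem}\label{strong}
Suppose $\C\models T'$ and $A\subseteq (V')^{\C}$. The set $A$ is indiscernible and the principal types of $T'(A)$ are dense. For $|A|\le\aleph_1$, the theory $T'(A)$ has an atomic model, and this model omits $q$. For $|A|\ge\aleph_2$, no model of $T'(A)$ omits $q$.
\end{theorem}

\begin{proof}
All but the last assertion follow from Lemmas~\ref{dense} and~\ref{realized} and the Knight--Kueker--Shelah theorem. For the last, $T'$ says that for all $u,v\in U$:
\begin{itemize}
\item[(a)] $W\not\subseteq F(u,v)$;
\item[(b)] for some $u',v'\in U$, the restriction of $E(u',v',\cdot,\cdot)$ to $F(u,v)\times W$ is an injection of $F(u,v)$ into $W$.
\end{itemize}
Both hold in $\B'$ by (i). For (b), take $u'=(0,\emptyset)$ and $v'=(0,g)$, where $g$ matches $F(u,v)$ with a subset of $W\setminus F(u,v)$.

Now let $|A|\ge\aleph_2$ and suppose that $\D\models T'(A)$ omits $q$. Then $W^{\D}$ is countable, and by (b) so is every $F(u,v)$. By (a), Lemma~\ref{free} applies with $X=W^{\D}$ and with $Z$ and $H$ as in the previous proof. This again contradicts (ii).
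\end{proof}

To reach $\aleph_k$, we attach the graphs to $k$-element sets instead of points. The role of $\min$ is played by a \emph{$k$-selector} on a set $X$. By this we mean a function $d$ choosing an element $d(e)\in e$ from each $e\in[X]^{k+2}$ so that, for each $s\in[X]^{k+1}$, only finitely many $z\notin s$ satisfy $d(s\cup\{z\})=z$. On $\omega$, $\min$ is a $k$-selector for every $k$.

\begin{lemma}[Kuratowski, Sierpi\'nski]\label{KS}
Let $k<\omega$.
\begin{itemize}
\item[(a)] Every set of size at most $\aleph_k$ has a $k$-selector.
\item[(b)] If $|X|>\aleph_k$ and $H(s)$ is a finite set for each $s\in[X]^{k+1}$, then some $e\in[X]^{k+2}$ has $z\notin H(e\setminus\{z\})$ for all $z\in e$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Selectors restrict to subsets, so it suffices to treat $\omega_k$. For $k=0$ use $\min$. For $k>0$, choose inductively a $(k-1)$-selector $d_\beta$ on each $\beta<\omega_k$, and put $d(e)=d_\beta(e\setminus\{\beta\})$, where $\beta=\max e$. If $d(s\cup\{z\})=z$, then $\beta=\max s$ and $d_\beta((s\setminus\{\beta\})\cup\{z\})=z$. This leaves finitely many $z$.

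(b) Take $\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{k+1}\subseteq X$ with $|X_i|=\aleph_i$ for $i\ge0$. For $i=k+1,\dots,0$ in turn, choose $x_i\in X_i\setminus X_{i-1}$ outside all $H(s)$ with $s\subseteq X_{i-1}\cup\{x_{i+1},\dots,x_{k+1}\}$. Fewer than $\aleph_i$ points are excluded. Let $e=\{x_0,\dots,x_{k+1}\}$.
\end{proof}

\begin{theorem}\label{general}
Let $1\le k<\omega$. There is a countable complete theory $T_k$ whose atomic models have exactly the sizes $\aleph_0,\dots,\aleph_k$.
\end{theorem}

\begin{proof}
Given a $k$-selector $d$ on an infinite set $X$, define a structure $\N_d$ of size $|X|$ as follows. It has two parts: $V=X$, and the set $U$ of pairs $(r,g)$ with $r\in[X]^k$ and $g$ a graph on $X$. We say that $(r,g)$ \emph{lies over} $r$. A binary relation joins $(r,g)$ to the members of $r$, and $E$ is defined as above, with $r$ in place of $x$. Finally, $R(u_0,\dots,u_k,z)$ holds if and only if there is $e=\{y_0,\dots,y_k,z\}\in[X]^{k+2}$ such that each $u_i$ has the form $(e\setminus\{y_i,z\},g_i)$ and
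\[
[z=d(e)]+\sum_{i\le k}g_i(y_iz)\tag{$**$}
\]
is odd. The set $F(u_0,\dots,u_k)$ of all such $z$ is finite, and it does not depend on the order of the $u_i$. Summing $(**)$ over $z\in e$ counts every graph term twice. Hence, as in (ii):
\begin{quote}
$(\dagger)$ if $e\in[V]^{k+2}$ and $u_r$ lies over $r$ for each $r\in[e]^k$, then some $z\in e$ belongs to $F(u_r:r\subseteq e\setminus\{z\})$.
\end{quote}
Let $\N_{\min}$ be the structure given by $\min$ on $\omega$. Let $\N$ be its expansion by a predicate for each orbit of $\mathrm{Aut}(\N_{\min})$ on finite tuples. Then $\N$ is atomic, and we put $T_k=\Th(\N)$.

Let $\C$ be an atomic model of $T_k$. Every type realized in $\C$ is realized in $\N$, so the sets $F(\bar u)$ and $E(u,v,\cdot,\cdot)$ are finite in $\C$. Choose $u_r$ over each $r\in[V^{\C}]^k$. By $(\dagger)$ and Lemma~\ref{KS}(b), applied to $H(s)=F(u_r:r\subseteq s)$, we have $|V^{\C}|\le\aleph_k$. An element $v$ over $r$ is determined by $r$ and the finite set $E(u_r,v,\cdot,\cdot)$. Thus $\C$ has size at most $\aleph_k$.

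For existence, we first show that $\N_d\cong\N_{\min}$ whenever $X$ is countably infinite. We may take $X=\omega$. For $r\in[\omega]^k$, let $h_r$ consist of the two-element sets $\{y,z\}$ disjoint from $r$ such that $y=\min e$ and $z=d(e)$, where $e=r\cup\{y,z\}$. This set is finite, since $y<\min r$ and each $y$ admits finitely many $z$. For any $e=\{y_0,\dots,y_k,z\}\in[\omega]^{k+2}$,
\[
\sum_{i\le k}h_{e\setminus\{y_i,z\}}(y_iz)\equiv[z=\min e]+[z=d(e)]\pmod 2,
\]
because the left side counts the $i$ with $\{y_i,z\}=\{\min e,d(e)\}$. So $(r,g)\mapsto(r,g+h_r)$, together with the identity on $V$, is the required isomorphism.

Now let $\alpha\le k$ and let $d$ be a $k$-selector on $\omega_\alpha$. By Scott's theorem, each orbit of $\mathrm{Aut}(\N_{\min})$ is defined by a formula of $L_{\omega_1\omega}$ (see \cite{Kei}). Expand $\N_d$ to $\C$ by interpreting each orbit predicate by its formula, and fix a countable fragment $\Delta$ containing these formulas. By the downward L\"owenheim--Skolem theorem for $\Delta$, any tuple $\bar c$ lies in a countable $\Delta$-elementary substructure of $\N_d$. Closing off in $\omega$ steps, we may take this substructure to be $\N_{d'}$, where $d'$ is the restriction of $d$ to a countably infinite set. As $\N_{d'}\cong\N_{\min}$, the tuple $\bar c$ lies in an elementary substructure of $\C$ isomorphic to $\N$. Hence $\C$ is an atomic model of $T_k$ of size $\aleph_\alpha$.
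\end{proof}

\end{document}
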